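# The uncountability of ℝ and quantifier-free choice in all finite types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let NIN state that there is no injection from [0,1] to ℕ. Normann and Sanders proved that NIN does not follow from $Z_2^\omega$ with countable quantifier-free choice. They recently extended this to quantifier-free choice of reals. We remove the restriction on types: NIN does not follow from $Z_2^\omega$ with quantifier-free choice and dependent choice in all finite types, even together with all true $\Sigma^2_1$ sentences. We also determine the second-order consequences of these choice schemes combined with ¬NIN. Finally, we show that the original theorem is the first step of a strict hierarchy. In particular, NIN does not exclude a two-to-one map from [0,1] to ℕ.

## 1. Introduction

We use Kohlenbach's base theory $\mathrm{RCA}_0^\omega$ [Ko], which includes extensionality in all types. Objects of type 1 are called *reals*. We use the following systems.

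- $\mathrm{ACA}_0^\omega$ is $\mathrm{RCA}_0^\omega+(\exists^2)$.
- $\Pi^1_k\text{-CA}_0^\omega$ adds the functional $S^2_k$ deciding $\Sigma^1_k$ formulas. For $k=0$ it is $\mathrm{ACA}_0^\omega$.
- $Z_2^\omega$ is the union of these systems.
- $\text{E-PA}^\omega$ has Gödel's recursors in all types and induction for all formulas.

For quantifier-free $\varphi$ with parameters of any types, consider

$$\text{QF-AC}^{\sigma,\tau}:\quad \forall x^\sigma\exists y^\tau\varphi(x,y)\to\exists Y\,\forall x\,\varphi(x,Yx),$$

$$\text{QF-DC}^{\sigma}:\quad \forall n\forall x^\sigma\exists y^\sigma\varphi(n,x,y)\to\forall x\exists f\,\big(f0=x\wedge\forall n\,\varphi(n,fn,f(n+1))\big).$$

QF-AC and QF-DC denote the unions over all types. Note that $\text{QF-DC}^1$ implies $\text{QF-AC}^{0,1}$.

### Previous results

The main independence theorem of Normann and Sanders [NS1, §3.2.1] is that $Z_2^\omega+\text{QF-AC}^{0,1}$ does not prove NIN.

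The strongest extension I know is in [NS2, §2.2]. There the same model is shown to satisfy $\text{QF-AC}^{\sigma,1}$ for every $\sigma$, and $\text{QF-DC}^1$. That model consists of the objects computable in the $S^2_k$, formed in $L$, and the proof uses Gandy selection. The authors point out that their argument does not extend to $\text{QF-AC}^{\sigma,\tau}$ for $\tau$ of higher order.

Hunter [Hu] proved that $Z_2^\omega$ is conservative over $Z_2$, and that $\mathrm{ACA}_0^\omega+\text{QF-AC}^{0,1}$ is conservative over $\Sigma^1_1\text{-AC}_0$.

### New results

A $\Sigma^2_1$ sentence has the form $\exists F^2\,\varphi(F)$, where $\varphi$ is a formula of second-order arithmetic with the extra function symbol $F$. Their negations are the $\Pi^2_1$ sentences. The axioms $(S^2_k)$ are $\Sigma^2_1$, as is the existence of a nonprincipal ultrafilter on ℕ. NIN is $\Pi^2_1$.

**Theorem A.** *Let $M$ be a countable model of $\mathrm{ACA}_0^\omega+\text{QF-DC}^1$. There is a model $M^*$ of*

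$$\mathrm{ACA}_0^\omega+\text{QF-AC}+\text{QF-DC}+\neg\mathrm{NIN}$$

*that has the same numbers and reals as $M$ and contains every type 2 functional of $M$. If $M$ is an ω-model, then $M^*$ also satisfies $\text{E-PA}^\omega$. Consequently:*

1. *NIN is not provable in $\text{E-PA}^\omega+Z_2^\omega+\text{QF-AC}+\text{QF-DC}$, even with all true $\Sigma^2_1$ sentences added.*
2. *The displayed theory is $\Pi^2_1$-conservative over $\mathrm{ACA}_0^\omega+\text{QF-DC}^1$.*

**Theorem B.**

1. *The second-order consequences of $Z_2^\omega+\text{QF-AC}+\neg\mathrm{NIN}$ are exactly those of $Z_2+\Sigma^1_\infty\text{-AC}$. They coincide with those of $Z_2^\omega+\text{QF-AC}^{0,1}$.*
2. *For every $k\ge0$, the second-order consequences of $\Pi^1_k\text{-CA}_0^\omega+\text{QF-AC}+\text{QF-DC}+\neg\mathrm{NIN}$ are exactly those of $\Sigma^1_{k+1}\text{-DC}_0$.*

Let $\mathrm{NIN}_k$ state that no map $\mathbb N^{\mathbb N}\to\mathbb N$ has all its fibres of size at most $k$. In $\mathrm{ACA}_0^\omega$ there are injections in both directions between $\mathbb N^{\mathbb N}$ and [0,1], so either space may be used. Thus $\mathrm{NIN}_0$ is trivial and $\mathrm{NIN}_1$ is NIN. The theorem of [NS1] corresponds to the case $k=0$ of the next statement.

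**Theorem C.** *For every $k\geq1$ there is an ω-model of $Z_2^\omega+\text{QF-DC}^1+\mathrm{NIN}_k+\neg\mathrm{NIN}_{k+1}$.*

In [NS1], the principle "[0,1] is not weakly countable", that is, not a countable union of finite sets, is described as potentially stronger than NIN. It is studied further in [Sa]. Theorem C shows that it is strictly stronger. Corollary 9 gives further separations.

Theorem A is optimal in the form of the choice scheme: a single universal real quantifier in $\varphi$ already yields NIN (see also [ST]). Indeed, if $Y$ is an injection, then

$$\forall n\,\exists i\,\forall f\,\big(Y(f)=n\to f(n)\ne i\big),$$

and a choice function $g$ satisfies $g(Y(g))\ne g(Y(g))$.

### Method and credits

Section 3 builds a type structure whose functionals use only countably much information about their arguments. It adapts the Plotkin–Scott graph model and the Kleene–Kreisel density theorem (see [LN]). Replacing finite by countable information goes back to the countably based functionals [Ha].

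Density reduces choice in any type to choice of reals. As in [NS2], choice of reals reduces to a partial selection operator on type 2 objects. We obtain this operator and the injection by forcing with Mathias-style reservoirs. The saturation argument in Section 5 follows an idea of Barwise and Schlipf [BS]. Section 6 uses a term model in the spirit of [Hu] and a theorem of Shelah.

The metatheory is ZFC, and ω denotes the standard natural numbers.

## 2. Frames

Let $(N,U)$ be a model of $\mathrm{ACA}_0$, with numbers $N$ and reals $U\subseteq N^N$. Tuples and $N$-indexed sequences are coded by reals as usual.

A set is *small* if it has the form $\{(z)_i:i\in I\}$, where $z\in U$ and $I\subseteq N$ is a set of the model, possibly empty. So small means countable in the sense of the model. Small sets are handled through their codes. Membership, inclusion, and unions of coded sequences of small sets are arithmetical.

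**Definition.** A *frame* is a triple $(N,U,\Sigma)$, where $\Sigma$ is a collection of relations on numbers and reals satisfying the following.

- **(F1)** $\Sigma$ contains all arithmetical relations with parameters. It is closed under renaming and adding variables, substituting parameters, $\wedge$, $\vee$, both number quantifiers, and existential real quantifiers.
- **(F2)** If $R\in\Sigma$ and $\forall n\exists x\,R(n,x)$, then $\exists z\forall n\,R(n,(z)_n)$.

The frame is *dependent* if it also satisfies the following, which implies (F2).

- **(F3)** If $R\in\Sigma$ and $\forall n\forall x\exists y\,R(n,x,y)$, then every real $x_0$ begins a sequence $(x_n)$ coded in $U$ with $\forall n\,R(n,x_n,x_{n+1})$.

A *Σ-function* is a total $N$-valued function of numbers and reals whose graph is in $\Sigma$. By (F2), every Σ-function $N\to N$ belongs to $U$.

Two examples will be used. In both, closure under $\forall n$ follows from countable choice.

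- **(E1)** A model $M$ of $\mathrm{ACA}_0^\omega+\text{QF-DC}^1$ gives a dependent frame. Its relations are those of the form $\exists y\,(F(\langle\vec x,y\rangle)=0)$ with $F\in M$ of type 2. Every such $F$ is a Σ-function.
- **(E2)** A model of $\Sigma^1_{k+1}\text{-DC}_0$, with its $\Sigma^1_{k+1}$ relations (with parameters), is a dependent frame. Here $S^2_k$ is a Σ-function.

A *pattern* is a small partial function from $U$ to $\{0,1\}$. Two patterns are *compatible* if they agree on their common domain.

**Definition.** A *selector* is a relation $E(u,x)$ in $\Sigma$ such that:

- **(S1)** If $E(u,x)$, then $u$ is a pattern and $u(x)=0$.
- **(S2)** If $E(u,x)$ and $E(v,y)$, with $u,v$ compatible, then $x=y$.
- **(S3)** If a Σ-function $A:U\to\{0,1\}$ has a zero, then $E(u,x)$ for some $u\subseteq A$ and some $x$.

For $A$ as in (S3), the real $x$ is unique by (S2), and it is a zero of $A$ by (S1). We denote it by $\varepsilon(A)$.

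## 3. From frames to all finite types

**Proposition 1.** *For every frame there is a model $T$ of $\mathrm{ACA}_0^\omega$ with $T_0=N$ and $T_1=U$, in which $T_2$ is the set of Σ-functions $U\to N$. Moreover:*

- *(a) If the frame has a selector, then $T\models\text{QF-AC}$.*
- *(b) If the frame is dependent, then $T\models\text{QF-DC}$.*
- *(c) If $N=\omega$, then $T\models\text{E-PA}^\omega$.*

The proof occupies this section.

### 3.1. The construction

A *token* of type 0 is a number. A token of type $\sigma\to\tau$ is a pair $(a,t)$, where $a$ codes a small set of σ-tokens and $t$ is a τ-token. Thus a token of type $\sigma_1\to\dots\to\sigma_k\to0$ is a tuple $(a_1,\dots,a_k,n)$. We call $n$ its *value*. Tokens are coded by reals, and being a σ-token is arithmetical.

Let $D_\sigma$ be the collection of sets of σ-tokens that belong to $\Sigma$. It includes the small ones. For $X\in D_{\sigma\to\tau}$ and $Y\in D_\sigma$, put

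$$X\cdot Y=\{t:\exists a\,(a\subseteq Y\wedge(a,t)\in X)\}.$$

This set is in $D_\tau$ by (F1), and application is monotone in both arguments.

**Lemma 2.** *If $b\subseteq X\cdot Y$ is small, there are small $e\subseteq X$ and $a\subseteq Y$ with $b\subseteq e\cdot a$.*

*Proof.* Write $b=\{t_i:i\in I\}$. By (F2), choose $a_i\subseteq Y$ with $(a_i,t_i)\in X$ for $i\in I$. Take $e=\{(a_i,t_i):i\in I\}$ and $a=\bigcup_{i\in I}a_i$. ∎

Consider an operator $O$ from $D_{\sigma_1}\times\dots\times D_{\sigma_k}$ to sets of τ-tokens. Call it *continuous* if:

- **(C1)** For small $\vec a$, the relation $t\in O(\vec a)$ is a Σ relation of $t$ and $\vec a$.
- **(C2)** $O(\vec X)$ is the union of the sets $O(\vec a)$ over all small $a_l\subseteq X_l$.

In that case $\widehat O=\{(a_1,\dots,a_k,t):t\in O(\vec a)\}$ is in $D$, and

$$\widehat O\cdot X_1\cdots X_k=O(\vec X).$$

Every expression built by application from variables and elements of $D$ defines a continuous operator. This follows by induction on the expression. Condition (C1) comes from (F1). For (C2), Lemma 2 shows that every small subset of the value is already obtained from small subsets of the arguments. In particular, $D$ contains the combinators K and S in all types.

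Define partial equivalence relations as follows:

- $X\sim_0X'$ if $X=X'=\{n\}$ for some $n$.
- $X\sim_{\sigma\to\tau}X'$ if $X\cdot Y\sim_\tau X'\cdot Y'$ whenever $Y\sim_\sigma Y'$.

Call $X$ *total* if $X\sim X$, and let $T_\sigma$ be the set of equivalence classes of total elements. This is the usual extensional collapse. Application is well defined and extensional on $T$, and K and S are total. Hence $T$ is closed under λ-definitions.

### 3.2. Types 0, 1 and 2

Identify $T_0$ with $N$. A total $X\in D_1$ defines a function $f$ by $f(n)\in X\cdot\{n\}$. This is a Σ-function, so it lies in $U$. Conversely, $f\in U$ is represented by the small set

$$f^\sharp=\{(\{n\},f(n)):n\in N\},$$

which has a code arithmetical in $f$. Thus $T_1=U$.

A total $X\in D_2$ defines a Σ-function $F$ by $F(f)\in X\cdot f^\sharp$. Conversely, given a Σ-function $F$, put

$$O(Y)=\{F(f):f\in U\wedge\forall n\,(f(n)\in Y\cdot\{n\})\}.$$

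Condition (C1) holds by (F1). For (C2), use (F2) to collect, for each $n$, a token of $Y$ witnessing $f(n)\in Y\cdot\{n\}$. If $Y$ represents $f$, then $O(Y)=\{F(f)\}$. So $\widehat O$ represents $F$.

The same argument represents Σ-functions with several number and real arguments. Thus $T$ contains all arithmetical functions, including Feferman's μ and, via pairing, the type 0 recursor.

Every quantifier-free formula with parameters now has a characteristic function in $T$. Quantifier-free induction follows from $T_1=U$, and $\text{QF-AC}^{1,0}$ follows using μ. Therefore $T\models\mathrm{ACA}_0^\omega$.

### 3.3. Density

We define two notions together, by recursion on types. Two tokens $(\vec a,n)$ and $(\vec a',n')$ of the same type *clash* if $n\ne n'$ and every $a_l\cup a_l'$ is consistent. A set of tokens is *consistent* if no two of its members clash. In type 0, tokens clash exactly when they differ. For each type, clashing and consistency of small sets are arithmetical.

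Say that $x\in T_\sigma$ *fits* $a$ if some representative of $x$ includes $a$.

**Lemma 3.** *For every type $\sigma=\sigma_1\to\dots\to\sigma_k\to0$ there is $d_\sigma\in T_{1\to\sigma}$ such that the following hold.*

1. *Suppose the σ-tokens $t=(\vec a,n)$ and $t'=(\vec a',n')$ clash, and put $\vec z(t,t')=(d_{\sigma_l}(a_l\cup a_l'))_{1\le l\le k}$. Then $x\,\vec z(t,t')=n$ if $x$ fits $\{t\}$, and $x\,\vec z(t,t')=n'$ if $x$ fits $\{t'\}$.*
2. *Every total element of $D_\sigma$ is consistent.*
3. *If $a$ is a small consistent set of σ-tokens, then $d_\sigma(a)$ fits $a$.*

*Proof.* We use induction on σ.

For (1), part (3) for $\sigma_l$ gives a representative $Z_l$ of $d_{\sigma_l}(a_l\cup a'_l)$ that includes $a_l\cup a_l'$. If $X$ represents $x$ and contains $t$, then $n\in X\cdot Z_1\cdots Z_k$. The case of $t'$ is the same. Part (2) follows, because $n\neq n'$.

For (3), let $a=\{(a^i_1,\dots,a^i_k,n_i):i\in I\}$ be consistent. Let $J$ be the set of $i\in I$ for which every $a^i_l$ is consistent.

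Suppose $i,j\in J$ and $n_i\ne n_j$. The corresponding tokens do not clash, so some $a^i_l\cup a^j_l$ is inconsistent. Each of the two parts is consistent, so some $t\in a^i_l$ clashes with some $t'\in a^j_l$. Take the least such $l$, and the first such pair in the given enumerations. Let $P_{ij}(\vec x)$ be the test

$$x_l\,\vec z(t,t')=\text{the value of }t.$$

By (1) for $\sigma_l$, this test is true if $x_l$ fits $a^i_l$, and false if $x_l$ fits $a^j_l$.

Say that $i\in J$ *passes* on $\vec x$ if $P_{ij}(\vec x)$ holds for all $j\in J$ with $n_j\ne n_i$. Define $d_\sigma(a)(\vec x)=n_i$ for the least $i$ that passes. The value is 0 if no index passes, or if $a$ does not code a consistent set of σ-tokens. This is a λ-definition from μ, arithmetical functions, and finitely many $d_\rho$ for smaller types ρ. Hence $d_\sigma\in T$.

Let $W$ represent $d_\sigma(a)$, and let $X_l$ represent $x_l$. Suppose $j\in I$ satisfies $a^j_l\subseteq X_l$ for all $l$. Then $j\in J$, by (2) for the $\sigma_l$. The index $j$ passes, and no $i$ with $n_i\ne n_j$ passes. So $d_\sigma(a)(\vec x)=n_j$. This shows that

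$$(W\cup a)\cdot X_1\cdots X_k=W\cdot X_1\cdots X_k$$

for all total $\vec X$. Thus $W\cup a$ also represents $d_\sigma(a)$, which proves (3). ∎

**Lemma 4 (density).** *For all $\Phi\in T_{\tau\to0}$ and $y\in T_\tau$ there is $a\in U$ with $\Phi(d_\tau a)=\Phi(y)$.*

*Proof.* Let $X$ and $Y$ represent Φ and $y$. There is a small $a\subseteq Y$ with $(a,\Phi(y))\in X$. By Lemma 3, $a$ is consistent and is included in a representative $Y'$ of $d_\tau a$. Hence $\Phi(y)\in X\cdot Y'$. ∎

### 3.4. Proof of (a)–(c)

**(a)** Let $E$ be a selector. For $Z\in D_2$ and $V\in D_0$, put

$$O(Z,V)=\big\{x(n):n\in V\wedge\exists u\,\big(E(u,x)\wedge\forall f\in\operatorname{dom}u\ (u(f)\in Z\cdot f^\sharp)\big)\big\}.$$

The quantifier over $\operatorname{dom}u$ is a number quantifier. So $O$ is continuous, by (F1) and (F2) as in §3.2.

Suppose $Z$ represents a function $A:U\to\{0,1\}$ that has a zero. Then the last conjunct says $u\subseteq A$, so $\widehat O\cdot Z$ represents $\varepsilon(A)$. The element $\widehat O$ itself need not be total.

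Now suppose $T\models\forall x^\sigma\exists y^\tau\varphi(x,y)$, with φ quantifier-free. Define $\Psi\in T_{\sigma\to2}$ by letting $\Psi xa$ be 0 if $\varphi(x,d_\tau a)$ holds, and 1 otherwise. By Lemma 4, every $\Psi x$ has a zero.

Let $P$ represent Ψ. The continuous operator $X\mapsto\widehat O\cdot(P\cdot X)$ sends every representative of $x$ to a representative of $\varepsilon(\Psi x)$. It is therefore given by a total element, and $x\mapsto\varepsilon(\Psi x)$ belongs to $T$. The required choice function is $x\mapsto d_\tau(\varepsilon(\Psi x))$.

**(b)** Suppose $\forall n\forall x^\sigma\exists y^\sigma\varphi(n,x,y)$, and fix $x\in T_\sigma$. By Lemma 4, choose $a_0$ with $\varphi(0,x,d_\sigma a_0)$.

The relation $\varphi(n+1,d_\sigma a,d_\sigma b)$ is in $\Sigma$, since up to pairing its characteristic function is in $T_2$. By Lemma 4 it satisfies the hypothesis of (F3). Take the resulting sequence $(a_n)$, and put $f0=x$ and $f(n+1)=d_\sigma a_n$.

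**(c)** Induction is automatic when $N=\omega$. For the recursor, let $X\in D_\sigma$ and $Z\in D_{0\to\sigma\to\sigma}$, and put

$$L_0(X,Z)=X,\qquad L_{n+1}(X,Z)=Z\cdot\{n\}\cdot L_n(X,Z).$$

By Lemma 2, $t\in L_n(X,Z)$ if and only if there are small sets $b_0,\dots,b_n$ with

$$b_0\subseteq X,\qquad b_{i+1}\subseteq Z\cdot\{i\}\cdot b_i\ \ (i<n),\qquad t\in b_n.$$

Hence $O(V,X,Z)=\bigcup_{n\in V}L_n(X,Z)$ satisfies (C1). It satisfies (C2) because each $L_n$ does. Each $L_n$ respects $\sim$, so $\widehat O$ is total and represents the recursor.

This proves Proposition 1. ∎

## 4. Adding an injection and a selector

**Proposition 5.** *Let $(N,U,\Sigma)$ be a dependent frame with $N$, $U$ and $\Sigma$ countable, and let $1\le m<\omega$. There is a dependent frame $(N,U,\Sigma^G)$ with $\Sigma\subseteq\Sigma^G$ that has a selector and an at most $m$-to-one $\Sigma^G$-function $H:U\to N$.*

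### 4.1. The forcing

A *stem* is a pair $s=(h_s,e_s)$ with the following properties.

- $h_s$ is a small, at most $m$-to-one partial function from $U$ to $N$.
- $e_s$ is a small set of pairs $(u,x)$ satisfying (S1) and (S2).

Stems are ordered by componentwise inclusion.

A *condition* is a pair $p=(s_p,X_p)$, where $s_p=(h_p,e_p)$ is a stem and $X_p\subseteq N$ is an unbounded set of the model disjoint from $\operatorname{ran}h_p$. Put $q\le p$ if

$$s_p\subseteq s_q,\qquad X_q\subseteq X_p,\qquad h_q(x)\in X_p\ \text{ for all }x\in\operatorname{dom}h_q\setminus\operatorname{dom}h_p.$$

This is an arithmetical preorder.

**Lemma 6 (fusion).** *Let $p$ be a condition and let $Q\in\Sigma$. Suppose that for all $n$, $x$ and $q\le p$ there are $r\le q$ and $y$ with $Q(n,s_q,x,s_r,y)$.*

*Then for every $x_0$ there are $q\le p$ and coded sequences $(s_n)$ and $(x_n)$, the latter starting at $x_0$, such that the stems $s_n$ increase, have union $s_q$, and satisfy*

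$$\forall n\ Q(n,s_n,x_n,s_{n+1},x_{n+1}).$$

*Proof.* Within the model, split $X_p$ into disjoint unbounded sets $X_\infty$ and $X_n$ for $n\in N$. Call a stem $s\supseteq s_p$ *$n$-good* if $h_s$ maps $\operatorname{dom}h_s\setminus\operatorname{dom}h_p$ into $\bigcup_{i<n}X_i$. This property is arithmetical.

If $s$ is $n$-good, then $(s,X_n)$ is a condition below $p$. Every extension of this condition has an $(n+1)$-good stem. So we may apply (F3), starting at $\langle s_p,x_0\rangle$, to the following Σ relation of $n$, $\langle s,x\rangle$ and $\langle t,y\rangle$:

> $s$ is not an $n$-good stem, or $t\supseteq s$ is an $(n+1)$-good stem and $Q(n,s,x,t,y)$ holds.

By arithmetical induction, each resulting $s_n$ is $n$-good and the sequence increases. Its union is a stem, since any violation would occur in a single $s_n$. Take $q=(\bigcup_ns_n,X_\infty)$. ∎

Let $G$ be a filter meeting every dense set that is definable with parameters in $(N,U,(R)_{R\in\Sigma})$. There are only countably many such sets. As usual, $G$ also meets every definable set that is dense below a member of $G$.

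Call $R(s,\vec x)\in\Sigma$ *persistent* if it is preserved when the stem $s$ is enlarged. For such $R$, put

$$R^G(\vec x)\iff\exists p\in G\ R(s_p,\vec x).$$

Let $\Sigma^G$ consist of all these relations. It includes $\Sigma$.

Say that $p$ *secures* $R$ if $\forall\vec x\,\forall q\le p\,\exists r\le q\ R(s_r,\vec x)$. Every extension of such a $p$ also secures $R$.

**Lemma 7.** *Let $R$ be persistent.*

1. *If $\forall\vec x\,R^G(\vec x)$, then some $p\in G$ secures $R$.*
2. *If $p$ secures $R$ and $(\vec z_n)$ is a coded sequence, then some $q\le p$ satisfies $\forall n\,R(s_q,\vec z_n)$.*

*Proof.* (1) The conditions $p$ that either secure $R$ or satisfy $\exists\vec x\,\forall r\le p\,\neg R(s_r,\vec x)$ form a definable dense set. No condition of the second kind lies in $G$, since $R$ is persistent and $G$ is directed.

(2) Apply Lemma 6 with $Q(n,s,x,t,y)$ equal to $R(t,\vec z_n)$. ∎

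### 4.2. Proof of Proposition 5

**Closure properties.** The operation $R\mapsto R^G$ commutes with disjunction, existential quantifiers and substitutions. It commutes with conjunction because $G$ is directed. By Lemma 7 and genericity, for any fixed $\vec x$,

$$\forall n\,R^G(n,\vec x)\iff\exists p\in G\ \forall n\,R(s_p,n,\vec x).\tag{1}$$

Since $\forall n\,R$ is a persistent Σ relation, (F1) follows.

**Dependent choice.** Suppose $\forall n\forall x\exists y\,R^G(n,x,y)$, and fix $x_0$. Some $p\in G$ secures $\exists y\,R$. Apply Lemma 6 below an arbitrary $p'\le p$, with $Q$ equal to $R(t,n,x,y)$. By persistence, we obtain $q\le p'$ and a sequence starting at $x_0$ such that

$$\forall n\,R(s_q,n,x_n,x_{n+1}).$$

Such conditions $q$ are thus dense below $p$, so one lies in $G$. This proves (F3), and hence (F2).

**The function $H$.** Put $H=\bigcup_{p\in G}h_p$. Its graph is in $\Sigma^G$. It is an at most $m$-to-one function, since $G$ is directed. It is total by genericity: a new real can be given a value from $X_p$, which is then removed from $X_p$.

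**The selector.** Put $E=\bigcup_{p\in G}e_p$. This relation is in $\Sigma^G$ and satisfies (S1) and (S2).

For (S3), let $A:U\to\{0,1\}$ have graph $R^G(z,i)$, and let $A(x_*)=0$. Choose $p\in G$ that secures $\exists i\le1\,R(s,z,i)$ and satisfies $R(s_p,x_*,0)$. We show that the conditions $q$ with

$$\exists(u,x)\in e_q\ \ \forall z\in\operatorname{dom}u\ \ R(s_q,z,u(z))\tag{2}$$

are dense below $p$. Such a $q$ in $G$ gives $E(u,x)$ and $u\subseteq A$, as required.

For a stem $s$, let $\operatorname{supp}(s)$ be the small set $\bigcup\{\operatorname{dom}u:(u,x)\in e_s\}$. Given $p'\le p$, apply Lemma 6 below $p'$, with $Q(n,s,x,t,y)$ equal to

$$\forall z\in\operatorname{supp}(s)\ \exists i\le1\ R(t,z,i).$$

The hypothesis of Lemma 6 holds by Lemma 7(2). We obtain $q\le p'$ with $\operatorname{supp}(s_q)=\bigcup_n\operatorname{supp}(s_n)$. By persistence,

$$\forall z\in\operatorname{supp}(s_q)\ \exists i\le1\ R(s_q,z,i).$$

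By (F2), there is a pattern $v$ with domain $\operatorname{supp}(s_q)\cup\{x_*\}$ such that $v(x_*)=0$ and $R(s_q,z,v(z))$ holds throughout its domain. (For a real listed more than once, use the value chosen at its first occurrence.) There are two cases.

- If $v$ is compatible with $u$ for some $(u,x)\in e_q$, then $u\subseteq v$. So $q$ satisfies (2).
- Otherwise, adding $(v,x_*)$ to $e_q$ preserves (S1) and (S2). The resulting extension of $q$ satisfies (2).

This proves Proposition 5. ∎

### 4.3. Proof of Theorem A

Apply Proposition 5 with $m=1$ to the frame (E1) of $M$. Then apply Proposition 1 to the new frame, and call the resulting model $M^*$. It satisfies QF-AC and QF-DC, and also $\text{E-PA}^\omega$ if $N=\omega$. It contains the injection $H$ and every type 2 functional of $M$.

Since the numbers and reals are unchanged, every $\Sigma^2_1$ sentence true in $M$ is true in $M^*$. Consequence 2 follows by the completeness theorem. For consequence 1, take $M$ to be a countable elementary substructure of the full type structure over ω. ∎

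## 5. Proof of Theorem B

With $S^2_k$ as a parameter, every $\Pi^1_k$ formula is equivalent to a quantifier-free one. Hence $Z_2^\omega+\text{QF-AC}^{0,1}$ proves $Z_2+\Sigma^1_\infty\text{-AC}$. Likewise, $\Pi^1_k\text{-CA}_0^\omega+\text{QF-DC}^1$ proves $\Sigma^1_{k+1}\text{-DC}_0$, by pairing each chosen real with its existential witness. It remains to prove the two conservation statements.

**Part 2.** Take a countable model of $\Sigma^1_{k+1}\text{-DC}_0$ with its frame (E2). Apply Proposition 5 with $m=1$, and then Proposition 1. This gives a model of the higher-order theory with the same second-order part.

**Part 1.** Take a model of $Z_2+\Sigma^1_\infty\text{-AC}$, and let $(N,V)$ be an $\aleph_1$-saturated model elementarily equivalent to it. List all second-order formulas with the displayed free variables as $\varphi_l(w,n,y)$, for $l\in\omega$. Here $w$ and $y$ are real variables.

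Using choice in $(N,V)$, pick reals $c_j$ for $j\in\omega$ such that the sets $U_j=\{(c_j)_i:i\in N\}$ satisfy:

- $U_j\cup\{c_j\}\subseteq U_{j+1}$.
- For $l\le j$ and $n\in N$, if $(N,V)\models\exists y\,\varphi_l(c_j,n,y)$, then $U_{j+1}$ contains a witness.

Put $U=\bigcup_jU_j$. For all large $j$, any given finite list of parameters from $(N,U)$ is determined by $c_j$ and a single number. So $(N,U)\prec(N,V)$ by the Tarski–Vaught test.

Let $\Sigma$ consist of all unions $\bigcup_{j\in\omega}R_j$ of relations definable with parameters in $(N,U)$. We may take the $R_j$ to be increasing. Then

$$\forall n\,\exists j\in\omega\ R_j(n,\vec x)\quad\Longrightarrow\quad\exists j\in\omega\ \forall n\,R_j(n,\vec x).\tag{3}$$

Indeed, if the conclusion fails, the countable type $\{\neg R_j(n,\vec x):j\in\omega\}$ is finitely satisfiable. It is then realised by a number of $(N,V)$. This number lies in $N$ and, by elementarity, refutes the premise.

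Statement (3) gives closure under $\forall n$, and the rest of (F1) is immediate. For (F2), apply (3) to the relations $\exists x\,R_j(n,x)$ and then use choice in $(N,U)$. So $(N,U,\Sigma)$ is a frame, and every $S^2_k$ is a Σ-function.

For $x\in U$, let $j(x)$ be least with $x\in U_{j(x)}$, and let $i(x)$ be least with $x=(c_{j(x)})_{i(x)}$. The map $x\mapsto\langle j(x),i(x)\rangle$ is injective. It is arithmetical on each $U_j$, so it is a Σ-function.

Order $U$ lexicographically by $(j(x),i(x))$. Let $E(u,x)$ hold if, for some $j\in\omega$, $u$ is a pattern with domain $U_j$ and $x$ is its least zero. This relation is in $\Sigma$ and satisfies (S1). It satisfies (S2) because the $U_j$ are initial segments of the order.

For (S3), let $j$ be least such that $A$ has a zero in $U_j$. By (F2), the restriction of $A$ to $U_j$ is a pattern. By arithmetical induction, it has a least zero. So $E$ is a selector.

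Proposition 1 now gives a model of $Z_2^\omega+\text{QF-AC}+\neg\mathrm{NIN}$ with second-order part $(N,U)$. This part is elementarily equivalent to the model we started with. ∎

## 6. Proof of Theorem C

Shelah [Sh] proved that, over ZFC, one can force every projective set of reals to have the Baire property. By reflection, there is therefore a countable transitive model $\mathfrak M$ of this statement and of a sufficiently large finite part of ZFC.

Let $U$ be the reals of $\mathfrak M$, and let $\Sigma$ be its projective relations. This is a countable dependent frame with $N=\omega$. Apply the construction of Section 4 with $m=k+1$, obtaining $G$ and $H$. Let $T$ be the model that Proposition 1 gives for $\Sigma^G$. We cut $T$ down to functionals that consult $H$ in a fixed finite number of rounds.

### 6.1. The model

An *algorithm* is a finite tuple $\mathcal A=(Q_0,\dots,Q_{r-1},F)$ of total projective functions. On input $z_0$, and with a partial function $h$ as oracle, it computes

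$$z_{j+1}=\big\langle z_j,\ \lambda i.\,h((Q_jz_j)_i)\big\rangle\qquad(j<r)$$

and returns $\mathcal A^h(z_0)=F(z_r)$. The run is defined if all the *queries* $(Q_jz_j)_i$ lie in $\operatorname{dom}h$.

By (1), every small set is included in $\operatorname{dom}h_p$ for some $p\in G$. Thus each run with oracle $H$ is a run with some oracle $h_p$, where $p\in G$. So $\mathcal A^H$ is total on $U$, and its graph is in $\Sigma^G$.

Let $\mathcal C$ be the class of all functions $\mathcal A^H$, allowing number and real arguments and values by coding. It contains $H$ and all projective functions. It is closed under composition, by running algorithms in succession. It is also closed under passing from a number-valued $f(\vec x,n)$ to $\vec x\mapsto\lambda n.f(\vec x,n)$, by running countably many copies in parallel.

Let $B\subseteq T$ consist of the values of closed λ-terms whose constants denote numbers, reals, and number-valued members of $\mathcal C$. Then $B_1=U$. We claim that $B_2\subseteq\mathcal C$.

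To see this, take a term of type 0 in long normal form whose free variables have types 0 and 1. It is a variable or constant applied to zero or more arguments of the form $t$ or $\lambda n.t$, where each $t$ is a shorter term of the same kind. By induction and the closure properties above, the term defines a function in $\mathcal C$. This proves the claim.

Let $T'$ be the extensional collapse of $B$, formed as in §3.1 from equality in type 0. Since $B$ contains all objects of $T$ of level at most 1, the collapse changes nothing in levels at most 2. Thus $T'$ has reals $U$, and its type 2 objects are the functions $U\to\omega$ in $\mathcal C$.

The structure $T'$ contains the combinators, the type 0 recursor, μ and all $S^2_j$. So it is an ω-model of $Z_2^\omega$. Quantifier-free relations on its numbers and reals have characteristic functions in $\mathcal C$, and therefore lie in $\Sigma^G$. By (F3), $T'\models\text{QF-DC}^1$. Finally, $H$ witnesses $\neg\mathrm{NIN}_{k+1}$.

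By genericity, the next lemma gives $T'\models\mathrm{NIN}_k$ and completes the proof.

### 6.2. Forcing a large fibre

**Lemma 8.** *For every number-valued algorithm $\mathcal A$ and every condition $p$, there are $q\le p$ and distinct reals $x_0,\dots,x_k$ such that the values $\mathcal A^{h_q}(x_l)$ are all defined and equal.*

*Proof.* Work in $\mathfrak M$. Split $X_p$ into infinite sets $X_\infty$, $Y_0,\dots,Y_{r-1}$, and a set of distinct numbers $a_{j,i}$, where $j<r$ and $i\in\omega$.

We simulate $\mathcal A$ on all inputs $x$ at once. Before round $j$ we have:

- a countable *common* oracle $h_j$;
- for each $x$, a countable injective *private* oracle $g^x_j$;
- for each $x$, a state $z_j(x)$.

The last two are projective functions of $x$. Start with $h_0=h_p$, $g_0^x=\emptyset$ and $z_0(x)=x$.

In round $j$, write $w_{j,i}(x)=(Q_jz_j(x))_i$ for the queries, and put

$$C_j=\{w:\ w_{j,i}^{-1}(w)\text{ is nonmeagre for some }i\}.$$

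The fibres of each $w_{j,i}$ are disjoint sets with the Baire property, so $C_j$ is countable. Now proceed as follows.

1. Extend $h_j$ to $h_{j+1}$ by mapping $C_j\setminus\operatorname{dom}h_j$ injectively into $Y_j$.
2. Extend $g^x_j$ to $g^x_{j+1}$ by treating each query $w$ of this round on input $x$ that lies outside $\operatorname{dom}h_{j+1}\cup\operatorname{dom}g^x_j$. Give it the value $a_{j,i}$, where $i$ is least with $w=w_{j,i}(x)$.
3. Answer each query by $g^x_{j+1}$ where that is defined, and by $h_{j+1}$ otherwise. These answers determine $z_{j+1}(x)$.

For every real $w$, the set

$$M_w=\{x:w\in\operatorname{dom}g^x_r\}$$

is meagre. Indeed, if $w$ enters the private oracle of $x$ in round $j$, then $w\notin C_j$. So $x$ lies in one of the meagre sets $w_{j,i}^{-1}(w)$.

By the Baire category theorem, there is $n$ such that $Z=\{x:F(z_r(x))=n\}$ is nonmeagre. Choose distinct $x_0,\dots,x_k\in Z$ successively, so that $x_l\notin M_w$ for every $w$ in the countable set

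$$\operatorname{dom}h_r\ \cup\ \bigcup_{l'<l}\operatorname{dom}g_r^{x_{l'}}.$$

Then $h_r,g_r^{x_0},\dots,g_r^{x_k}$ have pairwise disjoint domains. Let $h'$ be their union.

The fibres of $h'$ over $\operatorname{ran}h_p$ are those of $h_p$. Each number in a set $Y_j$ has at most one preimage. Each $a_{j,i}$ has at most $k+1$ preimages, one from each private oracle. So $q=((h',e_p),X_\infty)$ is a condition below $p$.

By induction on $j$, the run of $\mathcal A^{h'}$ on $x_l$ passes through the states $z_j(x_l)$. It therefore returns $n$. ∎

### 6.3. Consequences

Normann and Sanders [NS1] show that each principle below implies NIN. We use their formulations.

**Corollary 9.** *The theory $Z_2^\omega+\text{QF-DC}^1+\mathrm{NIN}$, with full induction, proves none of the following:*

- *[0,1] is not weakly countable;*
- *the Baire category theorem* BCT;
- *Arzelà's convergence theorem* Arz;
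- *the covering principles* WHBU *and* HBU.

*Proof.* The ω-model of Theorem C for $k=1$ contains an at most two-to-one map $Y:[0,1]\to\mathbb N$. The sets $A_n=\{x:Y(x)\le n\}$ are finite and cover [0,1]. So [0,1] is weakly countable in the model.

The complements of the $A_n$ are dense and open, with empty intersection. This refutes BCT.

The indicator functions of the $A_n$ have Riemann integral 0 and converge pointwise to 1. This refutes Arz.

Finally, give each $x$ the interval of radius $2^{-Y(x)-4}$ around it. Finitely many such intervals with distinct centres have total length at most $2\sum_n2^{-n-3}=1/2$. This refutes WHBU and HBU. ∎

I do not know whether Theorem C remains true with full QF-AC added.
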